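\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\EA}{\operatorname{EA}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\VV}{\mathfrak V}
\newcommand{\NA}{\mathfrak N_c\mathfrak A}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
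\newtheorem{prop}{Proposition}[section]
\newtheorem{crl}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Characteristic Ideals of Free Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

An ideal of a Lie algebra is called characteristic if every automorphism
preserves it. In the free Lie algebra of countable rank over a field of
characteristic zero, the characteristic ideals are exactly the ideals of
identities of varieties. The maximal condition for them is therefore the
Specht problem for Lie algebras, which is open \cite[Problem 8.9]{D}.
In finite rank there are more characteristic ideals than ideals of
identities, and the maximal condition becomes a separate question. For free
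groups of finite rank it was answered in the negative by Bryant \cite{Br}
and Ol'shanskii \cite{O}.

Here we answer this question for Lie algebras. For every finite
$r\ge2$, the lattice of characteristic ideals of the free Lie algebra of
rank $r$ contains a copy of the lattice of all subsets of $\mathbb N$. In
particular, some characteristic ideal is not generated by the automorphic
images of finitely many elements. The same happens in the free solvable
algebra of derived length three, and in the free algebras of the varieties
generated by the Witt algebra and by the untwisted affine Kac--Moody
algebras. We also locate the exact point at which finiteness is lost. Let
$\NA$ be the variety of Lie algebras whose derived algebra is nilpotent of
class at most $c$. Then
\begin{quote}
\emph{the free algebra of rank $r\ge2$ of $\NA$ satisfies the maximal
condition for characteristic ideals if and only if $c\le 2r-3$}
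\end{quote}
(see Corollary~\ref{main}). The bound has a simple source. The Jacobian
determinant of an automorphism is constant, so automorphisms cannot multiply
a determinant of $r-1$ commutators by a non-constant polynomial. Inner
derivations make up for this when there is one such determinant, but not
when there are two.

The closest earlier result is the theorem of Krasil'nikov \cite{Kr} that
all subvarieties of $\NA$ are finitely based; see \cite{D} for an account,
and \cite{I} for the identities of finite-dimensional Lie algebras. From
\cite{Kr} we take the idea of turning substitutions into multiplications by
symmetric polynomials. The substitutions needed for this are not
automorphisms, and our results show when automorphisms can replace them.
Ideals stable under linear substitutions only are studied in \cite{DL}. In
rank two all automorphisms of the free Lie algebra are linear \cite{C}, and
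the negative answer is elementary there. The content of the paper lies in
the ranks $r\ge3$.

We stress that the Specht problem itself is not settled here, since the
chains that we construct do not consist of ideals of identities. We know of
no earlier treatment of the finite-rank question for Lie algebras, nor of a
place where it is posed in print.

Section~\ref{s1} recalls the Jacobian of an automorphism and makes the
lower central factors of the derived algebra into modules over a ring of
symmetric polynomials.

In Section~\ref{s2} we attach to each factor an ideal of that ring, whose
codimension decides the maximal condition (Theorem~\ref{crit}).

In Section~\ref{s3} we describe the action of automorphisms on fibers.

Sections~\ref{s4} and~\ref{s5} contain the positive and the negative
results (Theorems~\ref{pos} and~\ref{neg}), and Section~\ref{s6} a few
questions that remain.

The ground field $K$ has characteristic zero, and unlabeled tensor products
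are taken over $K$. We fix $r\ge2$ and put $n=r-1$.

\section{Preliminaries on relatively free Lie algebras}\label{s1}

Let $\VV$ be a variety of Lie algebras containing all metabelian algebras.
For this it is enough that $\VV$ contain the non-abelian two-dimensional
algebra, which generates the metabelian variety. Since $\VV$ is defined by
multilinear identities, it is closed under tensoring with commutative
associative algebras. We refer to \cite{B} for these standard facts.

Let $L$ be the free algebra of $\VV$ on $x_1,\dots,x_r$, graded by degree,
and let $V$ be the span of the $x_i$. We have
$\Aut L=\GL(V)\ltimes\IA(L)$, where $\IA(L)$ consists of the automorphisms
acting trivially on $L/L'$.

\begin{df}
Let $0\ne\ell\in V^*$, and let $g\in L'$ belong to the subalgebra generated
by $\Ker\ell$. The automorphism given by $v\mapsto v+\ell(v)g$ for $v\in V$
is called \emph{elementary}. These automorphisms generate a subgroup
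$\EA(L)\subset\IA(L)$, which is normalized by $\GL(V)$.
\end{df}

Put $R=\Sym V$, with augmentation ideal $R_+$, and $M=L'/L''$. The adjoint
action makes $M$ an $R$-module, generated by the $[u,w]$ with $u,w\in V$.
Denote by $\bar a\in V\subset R$ the linear part of $a\in L$. There is a
unique linear map $d\colon L\to R\ot V$ such that
\begin{equation}\label{fox}
dv=1\ot v\quad(v\in V),\qquad d[a,b]=\bar a\,db-\bar b\,da .
\end{equation}
By the Magnus--Shmel'kin embedding \cite{S,B}, it identifies $M$ with the
kernel of the multiplication map:
\begin{equation}\label{magnus}
0\to M\to R\ot V\to R_+\to0,\qquad [u,w]\mapsto u\ot w-w\ot u .
\end{equation}
The \emph{Jacobian} of $\phi\in\IA(L)$ is the $R$-linear endomorphism of
$R\ot V$ given by $J_\phi(1\ot v)=d\phi(v)$. The next lemma is well known;
cf.\ \cite{U}.

\begin{lm}\label{jac}
An element $\phi\in\IA(L)$ acts on $M$ as the restriction of $J_\phi$. The
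image of $J_\phi-1$ lies in $M$, and $\det J_\phi=1$.
\end{lm}

\begin{proof}
The maps $d\phi$ and $J_\phi d$ agree on $V$ and obey the second rule in
\eqref{fox}, so they are equal. Hence $J_{\phi\psi}=J_\phi J_\psi$, and
$\det J_\phi$ is a unit of $R$, that is, a constant. Since
$\phi(v)-v\in L'$, the image of $J_\phi-1$ lies in $M\subset R_+\ot V$.
Thus the constant is $1$.
\end{proof}

\begin{df}
Let $\ga_1=L'$ and $\ga_{k+1}=[L',\ga_k]$. The $k$-th \emph{layer} of $L$
is $\La_k=\ga_k/\ga_{k+1}$.
\end{df}

Put $P_k=M^{\ot k}$. There is an $\Aut L$-equivariant surjection
\[
\pi\colon P_k\to\La_k,\qquad
m_1\ot\dots\ot m_k\mapsto[m_1,[m_2,\dots,[m_{k-1},m_k]\dots]] .
\]
Let $Z_k\subset R^{\ot k}$ be the subalgebra of invariants of the symmetric
group. It is finitely generated, and $R^{\ot k}$ is a finite module over
it. Hence $P_k$ is a finitely generated $Z_k$-module. It is torsion-free by
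\eqref{magnus}. The algebra $Z_k$ is generated by the power sums
\[
p_f=\sum_{i=1}^k1^{\ot(i-1)}\ot f\ot1^{\ot(k-i)},\qquad f\in R_+,
\]
see \cite[Ch.~II]{W}. The group $\IA(L)$ acts on $P_k$ by
$R^{\ot k}$-linear maps. For $v\in V$ we have $(\ad v)\pi=\pi p_v$, while
$\ad L'$ acts on $\La_k$ by zero.

\begin{lm}\label{zmod}
The kernel of $\pi$ is a $Z_k$-submodule. Thus $\La_k$ is a finitely
generated graded $Z_k$-module.
\end{lm}

\begin{proof}
Every linear map $V\to L$ extends to a derivation of $L$, because
$L\ot K[\epsilon]/(\epsilon^2)$ lies in $\VV$. Given $v\in V$ and $f\in R$,
choose a derivation $D\colon L\to L'$ such that $Du$ represents
$f[v,u]\in M$ for all $u\in V$. It acts $R$-linearly on $M$. By the Jacobi
identity we have in $M$
\[
D[u,w]=f\bigl(u[v,w]-w[v,u]\bigr)=fv\,[u,w].
\]
So $D$ acts on $M$ as multiplication by $fv$, and $D\pi=\pi p_{fv}$. The
elements $fv$ span $R_+$, and the lemma follows.
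\end{proof}

\section{A criterion for the maximal condition}\label{s2}

Fix $k\ge1$ and omit it from the notation $P_k,\La_k,Z_k$. Let $H$ be one
of the groups $\EA(L)$ and $\IA(L)$.

Let $\fa\subset\End_ZP$ be the $K$-span of the operators $\phi-1$ with
$\phi\in H$. It is closed under multiplication and under conjugation by
$\GL(V)$. Conjugating by scalars, we see that $\fa$ is graded. By
Lemma~\ref{jac} it lies in positive degrees. Put
\[
S=Z+Z\fa\subset\End_ZP,\qquad \fb=Z\fa+\sum_{v\in V}Zp_v .
\]
Then $S$ is a non-negatively graded algebra, finite as a module over its
central subalgebra $Z$, and $\fb$ is an ideal of $S$. Both are normalized by
$\GL(V)$. By Lemma~\ref{zmod}, $\La$ is an $S$-module.

Let $B\subset S$ be the unital $K$-subalgebra generated by $\fa$ and the
$p_v$ with $v\in V$, and let $B_+$ be its part of positive degree. Then
$B_+S=\fb$. The $B$-submodules of $\La$ are precisely the subspaces stable
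under $H$ and $\ad L$.

\begin{df}
The \emph{defect ideal} of the layer $\La$ with respect to $H$ is
\[
\fc=\fc_k=Z\cap(\fb+\Ann_S\La).
\]
\end{df}

Since $S=Z+\fb$, we have
\begin{equation}\label{defect}
S/(\fb+\Ann_S\La)=Z/\fc .
\end{equation}

We need two facts from ring theory. The first is a theorem of Formanek and
Jategaonkar \cite{FJ}; see also \cite[\S10.1]{MR}.

\begin{prop}\label{fj}
Suppose that a ring $A$ is generated, as a module over a unital subring
$A_0$, by finitely many elements commuting with $A_0$. Then every noetherian
$A$-module is noetherian over $A_0$.
\end{prop}

\begin{lm}\label{ch}
Let $N$ be a finitely generated $Z$-module, $A\subset\End_ZN$ a
$Z$-subalgebra, and $Z\to\Omega$ a homomorphism to a field. Then every
simple $A\ot_Z\Omega$-module is a composition factor of $N\ot_Z\Omega$.
\end{lm}

\begin{proof}
Let $\fp$ be the kernel of $Z\to\Omega$ and $\kappa$ its residue field. The
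algebra $A_\fp$ acts faithfully on $N_\fp$. If $a\in A_\fp$ and
$aN_\fp\subset\fp N_\fp$, then a power of $a$ lies in $\fp A_\fp$ by the
Cayley--Hamilton theorem. So the annihilator of $N\ot_Z\kappa$ in the
finite-dimensional algebra $A\ot_Z\kappa$ is nil, hence nilpotent. This
remains true after extending $\kappa$ to $\Omega$.

The product of the annihilators of the successive composition factors of
$N\ot_Z\Omega$ is therefore nilpotent. Every maximal ideal of
$A\ot_Z\Omega$ contains this product, and so equals one of these
annihilators.
\end{proof}

\begin{thm}\label{crit}
\begin{enumerate}
\item If $\dim_KZ/\fc<\infty$, then $\La$ is a noetherian $B$-module.
\item If $\dim_KZ/\fc=\infty$, then $\La$ has a $\GL(V)$-stable
$S$-submodule $I$ such that $\dim_KI/\fb I=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\bar S$ and $\bar B$ be the images of $S$ and $B$ in $\End_Z\La$.

1. Choose homogeneous $z_1,\dots,z_m\in Z$ spanning $Z/\fc$. By
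\eqref{defect} they span $\bar S$ modulo $\bar B_+\bar S$. Induction on the
degree gives $\bar S=\sum_i\bar Bz_i$. The module $\La$ is noetherian over
$Z$, hence over $\bar S$. Now apply Proposition~\ref{fj}.

2. Choose a prime $\fp$, minimal over $\fc$, with $\dim_KZ/\fp=\infty$. The
connected algebraic group $\GL(V)$ preserves $\fc$, and so it preserves
$\fp$. Let $\kappa$ be the fraction field of $Z/\fp$, and put
$N=\La\ot_Z\kappa$. By \eqref{defect}, $\kappa$ is a simple
$\bar S\ot_Z\kappa$-module killed by $\fb$. By Lemma~\ref{ch}, it is a
composition factor of $N$.

Let $\mathfrak r$ be the Jacobson radical of $\bar S\ot_Z\kappa$, and put
$N_j=\mathfrak r^jN$. For some $j$ the semisimple module $N_j/N_{j+1}$ has
this factor as a quotient. For this $j$ we have $N_j\ne\fb N_j$. The group
$\GL(V)$ acts on $\bar S\ot_Z\kappa$ by ring automorphisms and acts
compatibly on $N$, so it preserves $N_j$. Let $I$ be the inverse image of
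$N_j$ in $\La$. It is stable under $S$ and $\GL(V)$.

Since $N$ is a localization of $\La/\fp\La$, the image of $I$ spans $N_j$
over $\kappa$. Hence the $Z$-linear map $I/\fb I\to N_j/\fb N_j$ is
non-zero. Its target is a vector space over $\kappa$, so its image contains
a copy of $Z/\fp$. Thus $I/\fb I$ is infinite-dimensional.
\end{proof}

Write $2^{\mathbb N}$ for the lattice of all subsets of $\mathbb N$.

\begin{crl}\label{dich}
\begin{enumerate}
\item Suppose that $\ga_{c+1}=0$ and that $Z_k/\fc_k$ is finite-dimensional
for all $k\le c$. Then $L$ satisfies the maximal condition for $H$-stable
ideals.
\item Suppose that $H=\IA(L)$ and that $Z_k/\fc_k$ is infinite-dimensional
for some $k$. Then $2^{\mathbb N}$ embeds in the lattice of characteristic
ideals of $L$.
\end{enumerate}
\end{crl}

\begin{proof}
1. An ascending chain of $H$-stable ideals induces a chain of subspaces of
$L/L'$ and a chain of $B$-submodules in each of $\La_1,\dots,\La_c$. All of
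these stabilize, and hence so does the given chain.

2. Let $Q=I/\fb I$ be as in Theorem~\ref{crit}. The group $\IA(L)$ acts
trivially on $Q$, and $\ad L$ acts by zero. The scalars in $\GL(V)$ grade
$Q$. Each component $Q_d$ is finite-dimensional and $\GL(V)$-stable, and the
set $\Delta=\{d\mid Q_d\ne0\}$ is infinite. For $\Sigma\subset\Delta$, take
the inverse image of $\bigoplus_{d\in\Sigma}Q_d$ in $I$, and then its
inverse image in $\ga_k$. This is a characteristic ideal of $L$. The
construction is injective, and it takes unions and intersections to sums and
intersections.
\end{proof}

\begin{remark}
In particular, when $L'$ is nilpotent, the characteristic ideals of $L$
either satisfy the maximal condition or contain a copy of $2^{\mathbb N}$.
\end{remark}

\section{The action of automorphisms on fibers}\label{s3}

Let $\Omega$ be a field containing $K$. An element
$\al\in\Hom_K(V,\Omega)$ defines a homomorphism $R\to\Omega$, written
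$f\mapsto f(\al)$, and a fiber $M_\al=M\ot_R\Omega$.

If $\al\ne0$, then \eqref{magnus} splits after localization at $\al$, and
\[
M_\al=\Ker(\al\colon V\ot\Omega\to\Omega),\qquad \dim_\Omega M_\al=n .
\]
By Lemma~\ref{jac}, $J_\phi(\al)$ has determinant $1$ and acts trivially on
$(V\ot\Omega)/M_\al$. Therefore
\begin{equation}\label{det}
\det(\phi|M_\al)=1\qquad\text{for }\phi\in\IA(L),\ \al\ne0 .
\end{equation}
The fiber $M_0$ is concentrated in one degree, so $\IA(L)$ acts trivially on
it.

For a $k$-tuple $y=(\al_1,\dots,\al_k)$, let $\Omega_y$ be the field
$\Omega$ with $R^{\ot k}$ acting by evaluation at $y$. Put
\[
E_y=P\ot_{R^{\ot k}}\Omega_y=M_{\al_1}\ot_\Omega\dots\ot_\Omega M_{\al_k}.
\]
This is a module over $S\ot_Z\Omega_y$, on which $p_v$ acts as the scalar
$\sum_i\al_i(v)$.

\begin{lm}\label{factors}
Every composition factor of $P\ot_Z\Omega_y$ is a composition factor
of~$E_y$.
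\end{lm}

\begin{proof}
We have $P\ot_Z\Omega_y=P\ot_{R^{\ot k}}C$, where
$C=R^{\ot k}\ot_Z\Omega_y$. The algebra $C$ is finite-dimensional over
$\Omega$, and its geometric points are the permutations $\sigma y$ of $y$. A
composition series of $C$ thus gives a filtration of $P\ot_Z\Omega_y$ whose
factors are quotients of the modules $E_{\sigma y}$. The filtration is
$S$-stable, because $S$ acts $R^{\ot k}$-linearly. Finally,
$E_{\sigma y}\simeq E_y$, because $S$ commutes with permutations of the
tensor factors of $P$.
\end{proof}

For a non-zero $\al$ occurring in $y$, let $\fsl(M_\al)$ act on $E_y$ by the
Leibniz rule through those factors for which $\al_i=\al$.

\begin{lm}\label{dense}
The operators by which $\fsl(M_\al)$ acts on $E_y$ lie in the image of
$\fa\ot\Omega$.
\end{lm}

\begin{proof}
We may assume that $r\ge3$. Call a non-zero $\ell\in V^*$ admissible if
distinct elements of the set $\{0,\al_1,\dots,\al_k\}$ have distinct
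restrictions to $U=\Ker\ell$. This excludes only finitely many lines in
$V^*$.

Fix an admissible $\ell$. Let $u,w\in U$ and $f\in\Sym U$. The element
$f[u,w]\in M$ has a representative $g$ in the subalgebra generated by $U$.
For $t\in K$, the elementary automorphism $v\mapsto v+t\ell(v)g$ acts on $M$
as $1+t\psi$. Here $\psi$ is zero on $M_0$, and on $M_\beta$ with
$\beta\ne0$ it is given by
\[
\psi(\xi)=\ell(\xi)\,f(\beta)\bigl(\beta(u)w-\beta(w)u\bigr).
\]
Since $K$ is infinite, $\fa$ contains the coefficient of $t$ in
$(1+t\psi)^{\ot k}-1$. This coefficient is $\psi$ acting by the Leibniz
rule. It is linear in each of $f,u,w$, so after tensoring with $\Omega$ we
may take $f,u,w$ with coefficients in $\Omega$.

By admissibility we can choose $u$ with $\al(u)=1$. We can also choose $f$
with $f(\al)=1$ and $f(\al_i)=0$ for all $\al_i\ne\al$. In this way we
obtain the action of the element $\xi\mapsto\ell(\xi)w$ of $\fsl(M_\al)$,
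for every $w\in M_\al$ with $\ell(w)=0$.

It remains to see that these elements span $\fsl(M_\al)$. Suppose that
$X\in\End M_\al$ is orthogonal to all of them for the trace form. Then the
restriction to $M_\al$ of every admissible $\ell$ is an eigenvector of the
transpose of $X$. These restrictions are Zariski dense in $M_\al^*$, so $X$
is a scalar.
\end{proof}

\begin{prop}\label{fiber}
\begin{enumerate}
\item If $\al_1,\dots,\al_k$ are distinct and non-zero, then $E_y$ is
simple.
\item The module $E_y$ has a composition factor killed by $\fb$ if and only
if $\sum_i\al_i=0$ and the multiplicity in $y$ of each non-zero $\al$ is
divisible by $n$.
\end{enumerate}
\end{prop}

\begin{proof}
1. In this case $E_y$ is an irreducible representation of
$\bigoplus_i\fsl(M_{\al_i})$, and Lemma~\ref{dense} applies.

2. Suppose that such a factor exists. The $p_v$ kill it, so
$\sum_i\al_i=0$. If $\al\ne0$ has multiplicity $m$, then by
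Lemma~\ref{dense} zero is a weight of the $\fsl_n$-module $M_\al^{\ot m}$.
Hence $n$ divides $m$.

Conversely, suppose that both conditions hold. For each $\al\ne0$, split the
factors $M_\al$ into groups of $n$, and map each group onto
$\bigwedge^nM_\al$. By \eqref{det}, $H$ acts trivially on the resulting
non-zero quotient of $E_y$. The $p_v$ act on it by zero.
\end{proof}

\section{Algebras satisfying the maximal condition}\label{s4}

\begin{thm}\label{pos}
If $L'$ is nilpotent of class at most $2r-3$, then $L$ satisfies the maximal
condition for ideals stable under elementary automorphisms. In particular,
it satisfies the maximal condition for characteristic ideals.
\end{thm}

\begin{proof}
Take $H=\EA(L)$ and $k\le2r-3=2n-1$. By Corollary~\ref{dich} and
\eqref{defect}, it is enough to prove that $S/\fb$ is finite-dimensional.
This algebra is a quotient of $Z$. So it is enough to show that it has at
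most one homomorphism to an algebraic closure $\Omega$ of $K$.

On $Z$, any such homomorphism is evaluation at some tuple
$y=(\al_1,\dots,\al_k)$. It makes $\Omega$ a simple
$S\ot_Z\Omega_y$-module killed by $\fb$. By Lemma~\ref{ch}, applied to $P$,
and by Lemma~\ref{factors}, this module is a composition factor of $E_y$.
Now apply Proposition~\ref{fiber}. If some $\al\ne0$ occurs in $y$, then,
since $k<2n$, it occurs exactly $n$ times and all other entries are zero.
But then $\sum_i\al_i=n\al\ne0$. Hence $y=(0,\dots,0)$.
\end{proof}

\section{Algebras with many characteristic ideals}\label{s5}

\subsection{The general theorem}

\begin{df}
A tuple $a=(a_1,\dots,a_k)\in K^k$ is \emph{realized} in $\VV$ if some
algebra $\fg\in\VV$ has elements $h,e_1,\dots,e_k$ such that
\[
[h,e_i]=a_ie_i\quad(1\le i\le k),\qquad
[e_1,[e_2,\dots,[e_{k-1},e_k]\dots]]\ne0 .
\]
\end{df}

Let $\al\in V^*$ be the coefficient of $x_1$, and write
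$y(a)=(a_1\al,\dots,a_k\al)$.

\begin{lm}\label{support}
If $a$ is realized in $\VV$ and the $a_i$ are distinct and non-zero, then
$\Ann_S\La$ kills $E_{y(a)}$.
\end{lm}

\begin{proof}
Let $C=K[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$, with maximal ideal $\fm$. Let
$\theta\colon L\to\fg\ot C$ be the homomorphism such that
\[
\theta(x_1)=h,\qquad\theta(x_2)=\sum_ie_it_i,\qquad
\theta(x_j)=0\quad(j>2).
\]
Modulo $\fm$ its image is abelian, so $\theta(\ga_j)\subset\fg\ot\fm^j$. In
particular $\theta(\ga_{k+1})=0$, and $\theta$ is defined on $\La$. Modulo
$\fm^2$, it induces on $M$ a map $m\mapsto\sum_i\theta_i(m)e_it_i$. The
linear forms $\theta_i$ satisfy
\[
\theta_i(fm)=f(a_i\al)\,\theta_i(m),\qquad\theta_i([x_1,x_2])=a_i .
\]
Summing over permutations $\sigma$, we get
\[
\theta\pi(m_1\ot\dots\ot m_k)=
\sum_\sigma\Bigl(\prod_{j}\theta_{\sigma(j)}(m_j)\Bigr)
[e_{\sigma(1)},[\dots,e_{\sigma(k)}]\dots]\;t_1\cdots t_k .
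\]
Hence $\theta(z\lambda)=z(y(a))\,\theta(\lambda)$ for $z\in Z$ and
$\lambda\in\La$. By interpolation there are $m_j\in K[x_1]\cdot[x_1,x_2]$
with $\theta_i(m_j)=\delta_{ij}$, so $\theta$ is non-zero on $\La$.

It follows that $\La\ot_ZK_{y(a)}$ is a non-zero quotient of
$P\ot_ZK_{y(a)}$. By Lemma~\ref{factors} and Part~1 of
Proposition~\ref{fiber}, it has $E_{y(a)}$ as a composition factor. Thus
every element of $S$ that kills $\La$ also kills $E_{y(a)}$.
\end{proof}

\begin{thm}\label{neg}
Suppose that the tuples of length $2r-2$ realized in $\VV$ are Zariski dense
in $K^{2r-2}$. Then $2^{\mathbb N}$ embeds in the lattice of characteristic
ideals of the free algebra $L$ of rank $r$ of $\VV$.
\end{thm}

\begin{proof}
Take $H=\IA(L)$ and $k=2n$. For all $a\in(K^\times)^k$, the space
$E_{y(a)}$ is the same subspace $(\Ker\al)^{\ot k}$ of $V^{\ot k}$. Every
$s\in S$ is the restriction to $P$ of a $Z$-linear combination of the
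operators $J_\phi^{\ot k}$. So $s$ acts on this subspace by a matrix whose
entries are polynomials in $a$. If $s\in\Ann_S\La$, then by
Lemma~\ref{support} the matrix vanishes on a Zariski dense set. Therefore
$\Ann_S\La$ kills $E_{y(a)}$ for \emph{every} $a\in(K^\times)^k$.

Now let $b\in K^\times$ and
\[
a=(\underbrace{b,\dots,b}_{n},\underbrace{-b,\dots,-b}_{n}).
\]
By Part~2 of Proposition~\ref{fiber}, $E_{y(a)}$ has a composition factor
killed by $\fb$. This factor is killed by $\Ann_S\La$ as well, and hence by
$\fc$. Since $Z$ acts on it by evaluation, $\fc$ vanishes at $y(a)$.

The value of $p_{x_1^2}$ at $y(a)$ is $2nb^2$. So as $b$ varies we obtain
infinitely many points of $\Spec Z/\fc$, and $Z/\fc$ is
infinite-dimensional. Corollary~\ref{dich} completes the proof.
\end{proof}

\subsection{Examples}

The hypothesis of Theorem~\ref{neg} passes from a variety to any larger
one. Below $k=2r-2$.

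\begin{ex}\label{solv}
Let $\mathfrak n$ be the free metabelian nilpotent Lie algebra of class $k$
on $e_1,\dots,e_k$. For $a\in K^k$, let $h$ be the derivation
$e_i\mapsto a_ie_i$. The algebra $Kh\ltimes\mathfrak n$ realizes $a$. It is
solvable of length at most three, and its derived algebra is nilpotent of
class at most $k$.
\end{ex}

\begin{ex}\label{witt}
In the Witt algebra $K[t]\partial_t$ take $h=t\partial_t$ and
$e_i=t^{a_i+1}\partial_t$, where the $a_i$ are positive integers. The
iterated bracket is non-zero whenever
\[
\prod_{i<k}(a_{i+1}+\dots+a_k-a_i)\ne0 .
\]
Such tuples are Zariski dense.
\end{ex}

\begin{ex}\label{aff}
An untwisted affine Kac--Moody algebra contains
$Kt\partial_t\ltimes\fsl_2[t]$. Choose $\xi,\eta\in\fsl_2$ with
$[\xi,\eta]=\eta\ne0$. Then $h=t\partial_t$, $e_i=\xi t^{a_i}$ for $i<k$,
and $e_k=\eta t^{a_k}$ realize any tuple of positive integers.
\end{ex}

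Combining these examples with Theorems~\ref{pos} and~\ref{neg}, we obtain
the results stated in the Introduction.

\begin{crl}\label{main}
Let $r\ge2$.
\begin{enumerate}
\item The free Lie algebra of rank $r$ does not satisfy the maximal
condition for characteristic ideals. Neither does the free algebra of rank
$r$ of any variety containing the Witt algebra or an untwisted affine
Kac--Moody algebra.
\item The free solvable Lie algebra of rank $r$ and derived length $l$
satisfies this condition if and only if $l\le2$.
\item The free algebra of rank $r$ of $\NA$ satisfies it if and only if
$c\le2r-3$.
\end{enumerate}
In each of these cases where the condition fails, the lattice of
characteristic ideals contains $2^{\mathbb N}$.
\end{crl}

\begin{remark}
For $K=\mathbb Q$, the algebra in Part~3 has countably many characteristic
ideals if $c\le2r-3$, and continuum many otherwise. By \cite{Kr}, it has
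only countably many ideals of identities for every $c$.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{zmod} shows why the construction does not reach the
Specht problem. An ideal of identities is stable under all derivations, so
it cuts out a $Z_k$-submodule in each layer, and $\La_k$ is noetherian
over~$Z_k$.
\end{remark}

\section{Open problems}\label{s6}

\begin{enumerate}
\item Consider the variety of algebras having a nilpotent ideal of class at
most $c$ with nilpotent quotient of class at most $d$, where $d\ge2$. By
Theorem~\ref{neg}, its free algebra of rank $r$ fails the maximal condition
for characteristic ideals when $c\ge2r-2$. Does the condition hold when
$2\le c\le2r-3$?

\item For a finite-dimensional simple Lie algebra $\fg$, find the ranks in
which the free algebra of the variety generated by $\fg$ satisfies the
maximal condition for characteristic ideals.

\item Find the analogue of the bound $2r-3$ for characteristic subgroups of
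free nilpotent-by-abelian groups.
\end{enumerate}

\end{document}
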